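\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\TP}{{\mathbb T_P}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\x}{{\bf x}}
\newcommand{\f}{{\bf f}}
\newcommand{\g}{{\bf g}}
\newcommand{\kk}{{\bf k}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\vphi}{{\boldsymbol{\varphi}}}

\begin{document}

\title[Inviscid Limit under Kolmogorov's Hypothesis]
{Kolmogorov's Hypothesis and the Inviscid Limit of the
Navier-Stokes Equations in $\R^3$: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Glimm proved that, under a weak Kolmogorov hypothesis on the energy
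spectrum, periodic solutions of the Navier-Stokes equations in $\R^3$ converge
along a subsequence, strongly in $L^2\cap L^q$ for some $q>2$, to a weak
solution of the Euler equations as the viscosity vanishes.
We give a short proof of this theorem.
We first show, by counting lattice points, that the dyadic frequency shells of
the velocity decay geometrically in $L^q$, independently of the viscosity.
We then read off from the equations that each Fourier coefficient is
equicontinuous in time.
Dominated convergence for a series turns these two facts into strong
convergence, directly in $L^q$.
No fractional derivative, Sobolev imbedding, or lemma of Aubin-Lions type is
used. The corresponding result for passive scalars follows.
\end{abstract}

\maketitle

\section{Introduction}

A viscous incompressible flow in $\R^3$ with velocity $\uu$, pressure $p$,
viscosity $\mu>0$, and external force $\f$ is governed by the Navier-Stokes
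equations:
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\partial_t\uu+\nabla\cdot(\uu\otimes\uu)+\nabla p=\mu\Delta\uu+\f,\\
&\nabla\cdot\uu=0,
\end{aligned}\right.
\end{equation}
together with the initial condition:
\begin{equation}\label{data}
\uu|_{t=0}=\uu_0.
\end{equation}
Setting $\mu=0$ gives the Euler equations.
All functions below are periodic in $\x$ with period cell
$\TP=[-P/2,P/2]^3$. We normalize $d\x$ so that $\TP$ has measure one, and
write $\|\cdot\|_2$ for the norm of $L^2(\TP)$.
We fix $T>0$, set $Q_T=(0,T)\times\TP$, and take $\f\in L^2(Q_T)$ and a
divergence-free $\uu_0\in L^2(\TP)$.

The solutions in question are those of Leray \cite{Leray} and Hopf
\cite{Hopf}; see also P.-L. Lions \cite{Lions}.

\begin{theorem}\label{thm:leray}
For every $\mu>0$, there is a velocity field $\uu^\mu$ such that
\begin{enumerate}
\item[(i)] $t\mapsto\uu^\mu(t)$ is bounded and weakly continuous from $[0,T]$
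to $L^2(\TP)$, and $\uu^\mu(0)=\uu_0$;
\item[(ii)] $\uu^\mu$ and a periodic pressure $p^\mu$ satisfy \eqref{ns} in
the sense of distributions;
\item[(iii)] for every $t\in[0,T]$,
\begin{equation}\label{energy}
\|\uu^\mu(t)\|_2^2\le\|\uu_0\|_2^2
+2\int_0^t\int_\TP\uu^\mu\cdot\f\,d\x\,ds.
\end{equation}
\end{enumerate}
\end{theorem}

This classical theorem serves only to fix the setting. Our argument applies to
any family with properties (i)--(iii). In particular, it applies to the
solutions considered in Chen-Glimm \cite{CG}, whose local energy inequality
integrates to \eqref{energy}.

The main result of \cite{CG} is their Theorem 5.1. It states that a weak form
of Kolmogorov's hypothesis, \textit{Assumption (K41w)}, forces a subsequence of
$\uu^\mu$ to converge in $L^2\cap L^q(Q_T)$, for some $q>2$, to a weak solution
of the Euler equations that satisfies the energy inequality.
The original proof bounds a fractional derivative in space, deduces fractional
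regularity in time by mollification, and applies a Sobolev imbedding in
space-time.

The shortest earlier proof known to us is due to Isett
\cite[Section 1.1]{Isett}, who observed that the Aubin-Lions-Simon lemma
\cite{Simon} can replace the estimate in time; see Drivas-Eyink \cite{DE} for
details, and Drivas \cite[Section 2]{Drivas} for a recent account.
For related criteria in terms of structure functions, see Constantin-Vicol
\cite{CV}, Drivas-Nguyen \cite{DN}, and Lanthaler-Mishra-Par\'es-Pulido
\cite{LMP}.
To obtain the full convergence statement of \cite{CG} along this route, one
needs:
\begin{enumerate}
\item[(a)] the uniform bound in $L^2(0,T;H^\alpha)$ from \cite{CG};
\item[(b)] a uniform bound for $\partial_t\uu^\mu$ in a negative Sobolev space;
\item[(c)] a compact Sobolev imbedding and the Aubin-Lions-Simon lemma, which
give convergence in $L^2$;
\item[(d)] a fractional Gagliardo-Nirenberg inequality, as in Wang-Yu-Zhao
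\cite[Section 3]{WYZ}, and a further interpolation, which raise the exponent
above $2$.
\end{enumerate}

In this paper we prove the theorem without (a)--(d). We expand $\uu^\mu$ in
dyadic frequency shells and pass to the limit term by term in $L^q(Q_T)$.
A summable majorant comes from the inequality
$\int|w|^q\le\sup|w|^{q-2}\int|w|^2$ (Section 3). Each term converges because
it involves only finitely many Fourier coefficients, and these are
equicontinuous (Section 4). The strong convergence thus rests on the
Arzel\`a-Ascoli theorem for functions on an interval and on dominated
convergence for series, and there is no separate $L^2$ stage (Section 5).
The same coefficients give the initial data, the pressure, and the energy
inequality at every time.

The individual devices are classical. Selecting a subsequence mode by mode is
the idea of Hopf \cite{Hopf}, who worked at fixed viscosity and then used the
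gradient bound and Friedrichs' inequality to obtain convergence in $L^2$.
The pointwise bound on a shell is the simplest case of Bernstein's inequality,
and summation over shells is the usual Littlewood-Paley approach to Sobolev
inequalities; see \cite[Chapter 2]{BCD}. A splitting into large and small
scales also underlies the Aubin-Lions-Simon lemma and the argument of
\cite{CV}. Our contribution is to combine these devices so that compactness and
higher integrability come from a single series.

\section{The Weak Kolmogorov Hypothesis}

For $\kk$ in the lattice $\Lambda=\frac{2\pi}{P}\mathbb Z^3$, let
$$
\hat\vv(\kk)=\int_\TP\vv(\x)e^{-i\kk\cdot\x}\,d\x,
\qquad\mbox{so that}\qquad
\|\vv\|_2^2=\sum_{\kk\in\Lambda}|\hat\vv(\kk)|^2 .
$$
Put $F=\int_0^T\|\f(t)\|_2\,dt$. By \eqref{energy}, the finite number
$Y=\sup_t\|\uu^\mu(t)\|_2$ satisfies $Y^2\le\|\uu_0\|_2^2+2FY$. Hence
\begin{equation}\label{M}
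\|\uu^\mu(t)\|_2\le M:=\|\uu_0\|_2+2F\qquad\mbox{for all } t\in[0,T].
\end{equation}

The hypothesis introduced in \cite{CG} is the following.

\medskip
{\bf Assumption (K41w):}
{\it There are positive constants $\beta$, $k_*$, and $C_T$, independent of
$\mu$, such that
\begin{equation}\label{K41w}
\int_0^T|\hat\uu^\mu(t,\kk)|^2\,dt\le C_T|\kk|^{-3-\beta}
\qquad\mbox{whenever } |\kk|\ge k_*.
\end{equation}}

\medskip
Kolmogorov's $5/3$-law \cite{K41}, which is \textit{Assumption (K41)} of
\cite{CG}, corresponds to $\beta=2/3$.
In what follows, $0<\mu\le1$, and $C$ denotes constants that depend only on
$P$, $T$, $M$, the constants in \eqref{K41w}, and the exponent $q$.

\section{$L^q$--Decay of the Dyadic Shells of the Velocity,
Independent of the Viscosity}

In this section we construct the majorant. Divide $\Lambda$ into the shells
$$
\Lambda_0=\{|\kk|<k_*\},\qquad
\Lambda_j=\{2^{j-1}k_*\le|\kk|<2^jk_*\}\quad\mbox{for } j\ge1,
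$$
and set $S_j\vv=\sum_{\kk\in\Lambda_j}\hat\vv(\kk)e^{i\kk\cdot\x}$.
The number of points of $\Lambda_j$ is at most
$(1+2^jk_*P/\pi)^3\le C2^{3j}$.

\begin{proposition}\label{prop:shell}
Let $2\le q<2+\frac{2\beta}{3}$, so that
$\gamma:=\frac1q\big(\beta-\frac32(q-2)\big)>0$.
Under {\rm Assumption (K41w)},
\begin{equation}\label{shell}
\|S_j\uu^\mu\|_{L^q(Q_T)}\le C2^{-\gamma j}\qquad\mbox{for all } j\ge0.
\end{equation}
\end{proposition}

\begin{proof}
By the Cauchy-Schwarz inequality and \eqref{M},
$$
|S_j\uu^\mu(t,\x)|\le(\#\Lambda_j)^{1/2}M\le C2^{3j/2}.
$$
By the Parseval identity and \eqref{K41w}, or \eqref{M} when $j=0$,
$$
\int_{Q_T}|S_j\uu^\mu|^2\,d\x\,dt\le C2^{3j}\,2^{-(3+\beta)j}=C2^{-\beta j}.
$$
Therefore
$\int_{Q_T}|S_j\uu^\mu|^q\,d\x\,dt\le C2^{3j(q-2)/2}\,2^{-\beta j}
=C2^{-q\gamma j}$.
\end{proof}

\section{Equicontinuity of the Fourier Coefficients in Time,
Independent of the Viscosity}

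In this section we use the equations, but not \textit{Assumption (K41w)}.
Let $\Pi_\kk$ be the orthogonal projection onto $\kk^\perp$, with $\Pi_0=I$,
and let
$$
\g^\mu(t,\kk)=\hat\f(t,\kk)-i\,\widehat{\uu^\mu\otimes\uu^\mu}(t,\kk)\,\kk .
$$

\begin{proposition}\label{prop:mode}
For every $\kk\in\Lambda$ and $t\in[0,T]$,
\begin{equation}\label{mode}
\hat\uu^\mu(t,\kk)=\hat\uu_0(\kk)
+\int_0^t\big(\Pi_\kk\g^\mu-\mu|\kk|^2\hat\uu^\mu\big)(s,\kk)\,ds .
\end{equation}
For each fixed $\kk$, the functions $\hat\uu^\mu(\cdot,\kk)$, $0<\mu\le1$, are
uniformly bounded and equicontinuous on $[0,T]$.
\end{proposition}

\begin{proof}
The $\kk$-th Fourier coefficient of \eqref{ns} reads
$$
\partial_t\hat\uu^\mu+i\kk\,\hat p^\mu=\g^\mu-\mu|\kk|^2\hat\uu^\mu,
\qquad \kk\cdot\hat\uu^\mu=0,
$$
in the sense of distributions on $(0,T)$. Applying $\Pi_\kk$ removes the
pressure and leaves $\hat\uu^\mu$ unchanged. By \eqref{M}, we have
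$|\hat\uu^\mu|\le M$ and
$$
\big|\Pi_\kk\g^\mu-\mu|\kk|^2\hat\uu^\mu\big|
\le\|\f(t)\|_2+|\kk|M^2+|\kk|^2M .
$$
The right-hand side is an integrable function of $t$ that does not depend on
$\mu$. Since $\hat\uu^\mu(\cdot,\kk)$ is continuous and equals
$\hat\uu_0(\kk)$ at $t=0$, both \eqref{mode} and the equicontinuity follow.
\end{proof}

\section{The Inviscid Limit}

We can now prove Theorem 5.1 of \cite{CG}.

\begin{theorem}\label{thm:main}
Let $\mu_n\to0$, and let $\uu^n=\uu^{\mu_n}$ be solutions as in Theorem
{\rm\ref{thm:leray}} that satisfy {\rm Assumption (K41w)}. Then there are a
subsequence, not relabeled, and a weakly continuous map
$\uu:[0,T]\to L^2(\TP)$ such that
\begin{equation}\label{conv}
\uu^n\to\uu\quad\mbox{a.e. and in } L^q(Q_T)
\qquad\mbox{for every } q\in\big[2,\,2+\tfrac{2\beta}{3}\big).
\end{equation}
There is a pressure function $p\in L^r(Q_T)$, for some $r>1$, such that
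$(\uu,p)$ is a weak solution of the Euler equations with data $\uu_0$; that is,
$\nabla\cdot\uu=0$ and
\begin{equation}\label{euler}
\begin{aligned}
&\int_{Q_T}\big(\uu\cdot\partial_t\vphi+(\uu\otimes\uu):\nabla\vphi
+p\,\nabla\cdot\vphi+\f\cdot\vphi\big)\,d\x\,dt\\
&\qquad+\int_\TP\uu_0\cdot\vphi(0,\x)\,d\x=0
\end{aligned}
\end{equation}
for every smooth periodic $\vphi$ that vanishes near $t=T$.
Moreover, for every $t\in[0,T]$,
\begin{equation}\label{energy0}
\|\uu(t)\|_2^2\le\|\uu_0\|_2^2+2\int_0^t\int_\TP\uu\cdot\f\,d\x\,ds .
\end{equation}
\end{theorem}

\begin{proof}
1. \textit{The limit.}
By Proposition \ref{prop:mode}, the Arzel\`a-Ascoli theorem, and a diagonal
selection, there is a subsequence along which every $\hat\uu^n(\cdot,\kk)$
converges uniformly on $[0,T]$, say to $\ba_\kk$. By Fatou's lemma,
\begin{equation}\label{fatou}
\sum_{\kk}|\ba_\kk(t)|^2\le\liminf_{n\to\infty}\|\uu^n(t)\|_2^2\le M^2
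\qquad\mbox{for every } t\in[0,T].
\end{equation}
Thus $\uu(t,\x):=\sum_\kk\ba_\kk(t)e^{i\kk\cdot\x}$ converges in $L^2(\TP)$ for
each $t$, and also in $L^2(Q_T)$. The field $\uu$ is real and divergence-free,
as each $\uu^n$ is. It is weakly continuous in $t$, because it is bounded in
$L^2(\TP)$ and has continuous coefficients.

\medskip
2. \textit{Strong convergence.}
Each shell is a finite set, so $S_j\uu^n\to S_j\uu$ uniformly on $Q_T$.
In particular, $S_j\uu$ also satisfies \eqref{shell}.
Since $\uu^n-\uu=\sum_j(S_j\uu^n-S_j\uu)$ in $L^2(Q_T)$, Minkowski's inequality
gives
\begin{equation}\label{series}
\|\uu^n-\uu\|_{L^q(Q_T)}\le\sum_{j\ge0}\|S_j\uu^n-S_j\uu\|_{L^q(Q_T)} .
\end{equation}
The $j$-th term tends to zero as $n\to\infty$ and is at most
$2C2^{-\gamma j}$. By dominated convergence, the sum tends to zero.
In the same way, $\uu=\sum_jS_j\uu$ belongs to $L^q(Q_T)$.
A further subsequence converges a.e., which proves \eqref{conv}.

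\medskip
3. \textit{The energy inequality.}
By \eqref{conv}, the right-hand side of \eqref{energy} converges to that of
\eqref{energy0}. The first inequality in \eqref{fatou} then gives
\eqref{energy0}.

\medskip
4. \textit{The equations and the pressure.}
By \eqref{conv}, $\uu^n\otimes\uu^n\to\uu\otimes\uu$ in $L^1(Q_T)$. Letting
$n\to\infty$ in \eqref{mode}, and writing
$\g=\hat\f-i\,\widehat{\uu\otimes\uu}\,\kk$, we obtain
\begin{equation}\label{mode0}
\hat\uu(t,\kk)=\hat\uu_0(\kk)+\int_0^t(\g-i\kk\,\hat p)(s,\kk)\,ds ,
\end{equation}
where $\hat p(t,0):=0$ and, for $\kk\ne0$, $\hat p$ is defined by
$i\kk\,\hat p=(I-\Pi_\kk)\g$, that is,
$$
\hat p=-\frac{i\,\kk\cdot\hat\f}{|\kk|^2}
-\sum_{l,m=1}^3\frac{k_lk_m}{|\kk|^2}\,\widehat{u_lu_m}.
$$
The first term gives the coefficients of a function in $L^2(Q_T)$, by the
Parseval identity. For the second, fix $q>2$ as in \eqref{conv}, so that
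$u_lu_m\in L^{q/2}(Q_T)$. The periodic Riesz transforms, with multipliers
$-ik_l/|\kk|$ for $\kk\neq0$ and $0$ for $\kk=0$, are bounded on $L^s(\TP)$ for
$1<s<\infty$ (see \cite[Chapter VII]{SW}). Hence the $\hat p(t,\kk)$ are the
coefficients of a function $p\in L^r(Q_T)$ with $r=\min\{2,q/2\}$.

Multiplying \eqref{mode0} by $\bb'(t)$, for a smooth vector $\bb(t)$ that
vanishes near $T$, and integrating by parts gives \eqref{euler} for
$\vphi=\bb(t)e^{-i\kk\cdot\x}$. A general $\vphi$ is a sum of such fields, and
the sum converges uniformly together with its first derivatives.
This proves \eqref{euler}.
\end{proof}

\begin{remark}
The Riesz transforms serve only to show that the pressure is a function rather
than a distribution. They play no part in \eqref{conv}, in \eqref{energy0}, or
in \eqref{euler} for divergence-free $\vphi$, which is the form verified in
\cite{CG}. Test functions in $C_0^\infty([0,T)\times\R^3)$ reduce to periodic
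ones by summing their translates.
\end{remark}

\begin{remark}
The range of $q$ in \eqref{conv} is the one that (a) and (d) would give, namely
$q\le2+\frac{4\alpha}{3}$ with $\alpha<\frac\beta2$, so nothing is lost by the
elementary argument. For the $5/3$-law it is $2\le q<\frac{22}{9}$.
If the solutions are global and \eqref{K41w} holds for every $T$, one more
diagonal selection gives a subsequence that works for all $T$.
\end{remark}

\section{Passive Scalar Fields}

For completeness, we recover Theorem 6.1 of \cite{CG}. Once Theorem
\ref{thm:main} is known, the deduction is the same as theirs.
Let $\uu^n$ be as in Theorem \ref{thm:main}. For $i=1,\dots,I$, let
$\mu_{i,n}\to0$, and let $\chi_i^n$, with values in $[0,1]$, be weak solutions
of
\begin{equation}\label{scalar}
\partial_t\chi_i^n+\nabla\cdot(\chi_i^n\uu^n)=\mu_{i,n}\Delta\chi_i^n,
\qquad\chi_i^n|_{t=0}=\chi_{i0}.
\end{equation}
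As in \cite{CG}, these solutions are taken to satisfy, for every convex
$B\in C^2$,
\begin{equation}\label{entropy}
\partial_tB(\chi_i^n)+\nabla\cdot\big(B(\chi_i^n)\uu^n\big)
\le\mu_{i,n}\Delta B(\chi_i^n)
\end{equation}
in the sense of distributions.

\begin{theorem}
Along a subsequence, the conclusions of Theorem {\rm\ref{thm:main}} hold, and
there are Young measures $\nu^i_{t,\x}$ on $[0,1]$ such that
\begin{equation}\label{young}
B(\chi_i^n)\overset{*}{\rightharpoonup}\langle\nu^i_{t,\x},B\rangle
\quad\mbox{in } L^\infty(Q_T)\qquad\mbox{for every continuous } B.
\end{equation}
The weak-star limit $\chi_i$ of $\chi_i^n$ takes values in $[0,1]$ and is a
weak solution of $\partial_t\chi_i+\nabla\cdot(\chi_i\uu)=0$ with data
$\chi_{i0}$. For every convex $B\in C^2$,
$$
\partial_t\langle\nu^i_{t,\x},B\rangle
+\nabla\cdot\big(\langle\nu^i_{t,\x},B\rangle\uu\big)\le0
$$
in the sense of distributions.
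\end{theorem}

\begin{proof}
Every sequence of measurable functions with values in $[0,1]$ has a subsequence
for which \eqref{young} holds with probability measures $\nu^i_{t,\x}$; this is
the existence theorem for Young measures \cite{Ball}.
By \eqref{conv} and \eqref{young}, $B(\chi_i^n)\uu^n$ converges weakly in
$L^2(Q_T)$ to $\langle\nu^i_{t,\x},B\rangle\uu$.
Against a fixed test function, the diffusion terms in \eqref{scalar} and
\eqref{entropy} are $O(\mu_{i,n})$. We may therefore pass to the limit in the
weak form of \eqref{scalar}, taking $B(\chi)=\chi$, and in \eqref{entropy}.
\end{proof}

\section{A Consequence for Numerical Computations}

The majorant also measures what is lost in a spectral truncation.
Let $K=2^Jk_*$, and let $\uu^\mu_{<K}=\sum_{j\le J}S_j\uu^\mu$ be the part of
the velocity with wavenumbers below $K$. Summing \eqref{shell} over $j>J$ gives
$$
\|\uu^\mu-\uu^\mu_{<K}\|_{L^q(Q_T)}\le CK^{-\gamma}.
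$$
For the $5/3$-law and $q=2$, the bound is $CK^{-1/3}$.
Under \textit{Assumption (K41w)}, the $L^q$--distance between two solutions is
therefore determined by their resolved modes, up to an error that does not
depend on the viscosity. This gives neither a rate of convergence in $\mu$ nor
uniqueness of the limit.

\end{document}
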